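\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\db}{\bar{\partial}_b}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\gb}{\bar{\gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title[Sharp upper bounds for the eigenvalues of the Kohn-Laplacian]
{Sharp upper bounds for the first and the higher eigenvalues of the
Kohn-Laplacian on compact strictly pseudoconvex hypersurfaces}
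\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the upper bound of Li--Lin--Son and Li--Son for $\lambda_1(\Box_b)$
also bounds the mean of the first $n+1$ positive eigenvalues. When the
pluriharmonic part of the defining function has a conjugate, we bound every
eigenvalue with the optimal order of growth. We also prove two new sharp bounds for
$\lambda_1(\Box_b)$ that are attained only by the sphere; one of them holds for
every defining function. In contrast, the Li--Son bound is attained by a
hypersurface in $\CC^3$ that is not a sphere, which answers a question of Li and Son.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n+1},\theta)$, $n\ge1$, be a compact, connected, embeddable strictly
pseudoconvex pseudohermitian manifold, with volume form
$dv=\theta\wedge(d\theta)^n$ and volume $v(M)$. The Kohn-Laplacian
$\Box_b=\db^*\db$ on functions has an infinite dimensional kernel. The rest of its
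spectrum is a sequence $0<\lambda_1\le\lambda_2\le\cdots\to\infty$, which we list
\emph{with multiplicity}. On the unit sphere with its standard contact form
$\theta_0$ one has $\lambda_1=\dots=\lambda_{n+1}=n<\lambda_{n+2}$. For lower
bounds of Lichnerowicz type and their equality case, see \cite{CCY,LSW}.

Sharp upper bounds were found by Li, Lin and Son \cite{LLS}. Let
$M=\rho^{-1}(\nu)\subset\CC^{n+1}$ be a compact connected regular level set of a
smooth strictly plurisubharmonic function defined near $M$, and let $D$ be the
bounded domain with boundary $M$. Put
\begin{equation}\label{e:setting}
\theta=\tfrac i2(\bar\partial\rho-\partial\rho)|_M,\qquad
r=|\partial\rho|_\rho^{-2},\qquad
\bar r=\frac1{v(M)}\int_M r\,dv,
\end{equation}
where $|\partial\rho|^2_\rho=\rho^{j\bar k}\rho_j\rho_{\bar k}$. They proved that
$\lambda_1\le n\max r$ under a differential inequality for one of the functions
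$\rho_j$, and that $\lambda_1\le n\bar r$ if $\rho_{j\bar k}=\delta_{jk}$. Neither
bound holds for all $\rho$ \cite[Example~4.3]{LLS}. Li and Son \cite{LS} extended
the bound $\lambda_1\le n\bar r$ to
\begin{equation}\label{e:sos}
\rho=|F|^2+\psi,\qquad F=(F_1,\dots,F_N)\ \text{holomorphic},\quad
\psi\ \text{pluriharmonic near }M,
\end{equation}
and asked whether, for CR immersions into a sphere ($\psi=0$), equality forces $M$
to be a sphere. Son \cite{Son} interpreted their bound as a Reilly inequality, and
Dall'Ara and Son \cite{DS} treated Reinhardt hypersurfaces. All of these bounds
concern $\lambda_1$ alone.

Our first result strengthens \cite[Theorem~1.2]{LLS} and its extension in \cite{LS}.

\begin{theorem}\label{thm:sum}
Let $\rho$ be as in \eqref{e:sos}.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{e:sum}
\frac{\lambda_1+\dots+\lambda_{n+1}}{n+1}\le
\frac{n}{v(M)}\int_M|\partial\rho|_\rho^{-2}\,dv .
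\end{equation}
\item If $\psi=2\Re\Psi$ with $\Psi$ holomorphic near $M$, then for every $k\ge n$,
\begin{equation}\label{e:weyl}
\frac{\lambda_1+\dots+\lambda_k}{k}\le
\Bigl(\frac kn\Bigr)^{\frac1{n+1}}\,
\frac{n+1}{v(M)}\int_M|\partial\rho|_\rho^{-2}\,dv .
\end{equation}
In particular, $\lambda_k\le 2(n+1)(2k/n)^{1/(n+1)}\,\bar r$.
\end{enumerate}
\end{theorem}

The sphere gives equality in \eqref{e:sum}, and it shows that $n+1$ cannot be
replaced there by a larger number. The exponent in \eqref{e:weyl} is optimal by
the Weyl law on the sphere \cite{BZ}. The constants do not depend on $N$. The
hypothesis in (ii) is automatic when $H^1(M,\RR)=0$; we do not know whether it can
be dropped in general. Related bounds for higher eigenvalues are due to Aribi and
El Soufi \cite{AE1} for the sub-Laplacian and to Kokarev \cite{Ko} in the
Riemannian case.

The next bound involves no derivative of $\rho$. By Hartogs' theorem, $F$ and
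$\Psi$ extend holomorphically to $\overline D$, and we extend $\rho$ accordingly.

\begin{theorem}\label{thm:depth}
Let $\rho=|F|^2+2\Re\Psi$ and $\delta=\nu-\min_{\overline D}\rho$. Then
\begin{equation}\label{e:depth}
\lambda_1\le n/\delta .
\end{equation}
Equality holds if and only if $(M,\theta)$ is isomorphic to the sphere of radius
$\sqrt\delta$ with its standard contact form.
\end{theorem}

For maps into spheres that vanish somewhere in $D$, this replaces the maximum and
the average of $r$ by its \emph{minimum}.

\begin{corollary}\label{cor:min}
If $\rho=|F|^2$ and $F$ has a zero in $D$, then
\[
\lambda_1\le n/\nu\le n\min_M|\partial\rho|_\rho^{-2},
\]
and $\lambda_1=n\bar r$ holds only if $(M,\theta)$ is a standard sphere.
\end{corollary}

The last assertion fails if $F$ has no zero. In Example~\ref{ex:quadric} we find a
hypersurface in $\CC^3$, diffeomorphic to $\Sph^2\times\Sph^3$, with $\rho=|F|^2$
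and $\lambda_1=n\bar r$. So the answer to the question of Li and Son is no.

Our third theorem puts no condition on $\rho$ or on $\theta$. For a smooth map
$\phi=(\phi^1,\dots,\phi^{2n+2})\colon M\to\Sph^{2n+1}\subset\RR^{2n+2}$, let
$e(\phi)=2\sum_a|\db\phi^a|^2$.

\begin{theorem}\label{thm:degree}
Let $M$ be the smooth connected boundary of a relatively compact strictly
pseudoconvex domain $D$ in a Stein manifold of dimension $n+1$, and let $\theta$ be
any contact form on $M$ with positive Levi form. If $\phi\colon M\to\Sph^{2n+1}$
is smooth and has nonzero degree, then
\begin{equation}\label{e:degree}
\lambda_1\le\max_M e(\phi).
\end{equation}
Equality holds if and only if, up to an orthogonal transformation of $\RR^{2n+2}$,
$\phi$ is a CR diffeomorphism and $\phi^*\theta_0$ is a constant multiple of $\theta$.
\end{theorem}

The map $\phi$ is not assumed to be CR. The theorem is a CR counterpart of B\"ar's
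bound for the Dirac operator by the hyperspherical radius \cite{Bar}. The use of an
index theorem for such bounds goes back to Vafa and Witten \cite{VW}; see also
Llarull \cite{Ll}. As a consequence we obtain a comparison theorem.

\begin{corollary}\label{cor:CH}
Let $(X,g_{j\bar k}dz^jd\bar z^k)$ be a complete simply connected K\"ahler manifold
with sectional curvature at most $-\kappa^2\le0$. Let $D\Subset X$, $M$ and $\theta$
be as in Theorem~\ref{thm:degree}, and suppose that
$-i\,d\theta(Z,\bar Z)\ge g_{j\bar k}Z^j\bar Z^k$ on $T^{1,0}M$. If $D$ contains a
geodesic ball of radius $R$, then
\[
\lambda_1\le n\kappa^2/\sinh^2(\kappa R),
\]
where the right-hand side means $n/R^2$ if $\kappa=0$.
\end{corollary}

The condition on $\theta$ holds whenever $\theta$ is induced by a potential of $g$.
The bound is attained by geodesic spheres in $\CC^{n+1}$ and in complex hyperbolic
space. One might hope for a bound by the volume alone, such as the inequality of
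Hersch type for the sub-Laplacian \cite{AE2}. Example~\ref{ex:hersch} shows that
there is none, even on the sphere.

Finally, the bound for real ellipsoids in \cite[Corollary~1.3]{LLS} holds for
$\lambda_{n+1}$ in place of $\lambda_1$.

\begin{proposition}\label{prop:ell}
Let $\rho$ be a positive definite real quadratic form on $\CC^{n+1}$ with
$\rho_{j\bar k}=\delta_{jk}$, and let $M=\rho^{-1}(\nu)$, $\nu>0$. Then
$\lambda_{n+1}\le n/\nu$, with equality if and only if $\rho=|z|^2$.
\end{proposition}

Section~\ref{s:prelim} introduces the test functions. Section~\ref{s:sum} proves a
universal inequality for an operator on CR functions and deduces
Theorem~\ref{thm:sum}. Theorems~\ref{thm:depth} and~\ref{thm:degree} are proved in
Sections~\ref{s:depth} and~\ref{s:degree}, each of which ends with one of the
examples above. Section~\ref{s:ell} treats the ellipsoids.

\section{The Kohn-Laplacian and test functions}\label{s:prelim}

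Let $\Hh=\ker\Box_b\subset L^2(M,dv)$ and let $S$ be the Szeg\H{o} projection onto
$\Hh$. We use the following standard facts; see \cite{BG,BdM,BE}. The operator $S$
preserves $C^\infty(M)$, so smooth CR functions are dense in $\Hh$. The space
$\Hh^\perp$ has an orthonormal basis of smooth functions $e_i$ with
$\Box_be_i=\lambda_ie_i$. A smooth CR function extends to a holomorphic function on
$D$ that is smooth on $\overline D$; hence, unless it is zero, its zero set is
nowhere dense in $M$.

Let $Z_1,\dots,Z_n$ be a local frame of $T^{1,0}M$, orthonormal for the Levi form,
and let $T$ be the Reeb field. Subscripts $\alpha,\beta,\gamma$ on a function denote
Tanaka--Webster derivatives. Then (see \cite{Lee})
\begin{equation}\label{e:comm}
\Box_bf=-\sum_\alpha f_{\ab\alpha},\qquad f_{\alpha\beta}=f_{\beta\alpha},\qquad
f_{\alpha\bb}-f_{\bb\alpha}=i\delta_{\alpha\beta}Tf .
\end{equation}

\begin{lemma}\label{lem:weights}
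Let $f_1,\dots,f_L$ lie in the domain of $\Box_b$, and put
$w_i=\lambda_i\sum_l|\langle f_l,e_i\rangle|^2$. Suppose that $w_i\le w$ for all $i$
and that $\sum_l\|\db f_l\|^2=kw$ for a positive integer $k$. Then
\[
w\,(\lambda_1+\dots+\lambda_k)\le\sum_l\|\Box_bf_l\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\sum_iw_i=kw$ and $\sum_i\lambda_iw_i=\sum_l\|\Box_bf_l\|^2$. Hence the
right-hand side minus the left-hand side equals
\[
\sum_{i\le k}(\lambda_k-\lambda_i)(w-w_i)+\sum_{i>k}(\lambda_i-\lambda_k)w_i\ge0.
\qedhere
\]
\end{proof}

In the setting \eqref{e:setting}, let
$\xi=r\rho^{j\bar k}\rho_{\bar k}\partial_j$. Then $\xi\rho=1$, and in the metric
$\rho_{j\bar k}$ the field $\xi$ is orthogonal to $T^{1,0}M$ and has squared length
$r$. By \cite[Section~2]{LLS}, every $g$ holomorphic near $M$ satisfies
\begin{equation}\label{e:LLS}
Tg=i\,\xi g,\qquad \Box_b\bar g=n\,\overline{\xi g}.
\end{equation}
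Suppose that \eqref{e:sos} holds, and write $(\cdot,\cdot)$ for the Hermitian product
of $\CC^N$. Since $\rho_{j\bar k}=(\partial_jF,\partial_kF)$,
\begin{equation}\label{e:frame}
(Z_\alpha F,Z_\beta F)=\delta_{\alpha\beta},\qquad (\xi F,Z_\alpha F)=0,\qquad
|\xi F|^2=r .
\end{equation}
The papers \cite{LLS,LS} use the test functions $\bar F_\mu$. We multiply them by CR
functions. For smooth CR functions $u,u'$ define the Hermitian form
\begin{equation}\label{e:q}
q(u,u')=\frac1n\langle\partial_bu,\partial_bu'\rangle+n\int_Mru\overline{u'}\,dv
=\int_M(-iTu+nru)\,\overline{u'}\,dv .
\end{equation}
The second equality follows from \eqref{e:comm} by integration by parts.

\begin{lemma}\label{lem:test}
For every smooth CR function $u$,
\begin{gather}
\Box_b(u\bar F)=nu\,\overline{\xi F}-\sum_\alpha u_\alpha\overline{Z_\alpha F},
\label{e:box}\\
\sum_\mu\|\db(u\bar F_\mu)\|^2=n\|u\|^2,\qquad
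\sum_\mu\|\Box_b(u\bar F_\mu)\|^2=n\,q(u,u).\label{e:norms}
\end{gather}
\end{lemma}

\begin{proof}
We have $(u\bar F)_{\ab}=u\overline{Z_\alpha F}$. Differentiating once more and using
\eqref{e:LLS} gives \eqref{e:box}. Both identities in \eqref{e:norms} then follow
from \eqref{e:frame}.
\end{proof}

\section{An estimate for eigenvalues on CR functions and proof of
Theorem~\ref{thm:sum}}\label{s:sum}

Let $\mathcal V\subset\Hh$ be the completion of the smooth CR functions with respect
to $q$. On CR functions $q$ controls the whole horizontal gradient, so
$\mathcal V\hookrightarrow\Hh$ is compact by H\"ormander's subelliptic estimate. Thus
$\Hh$ has an orthonormal basis $u_1,u_2,\ldots\in\mathcal V$ with
\[
q(u_i,\cdot)=a_i\langle u_i,\cdot\rangle\ \text{ on }\mathcal V,\qquad
0<a_1\le a_2\le\cdots .
\]
Testing with a constant gives $a_1\le n\bar r$. Multiplication by a smooth CR function
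is bounded on $\mathcal V$. Since $\Box_b$ is closed, \eqref{e:norms} holds for all
$u\in\mathcal V$.

The next proposition rests on a sum rule, in the spirit of Harrell and Stubbe
\cite{HS}. The difference is that only $F_\mu$, and not $\bar F_\mu$, acts on $\Hh$.

\begin{proposition}\label{prop:yang}
If $\rho=|F|^2+2\Re\Psi$, then for all $m\ge1$,
\begin{equation}\label{e:yang}
a_{m+1}\sum_{i=1}^m\frac1{a_i}\le\frac{n+1}{n}\,m .
\end{equation}
Consequently, $a_{m+1}\le(n+1)\,m^{1/(n+1)}\,\bar r$.
\end{proposition}

\begin{proof}
Adding a constant to $\Psi$, we may assume that $\rho=0$ on $M$. Put
$p_{ij}=\sum_\mu|\langle F_\mu u_i,u_j\rangle|^2$. Since $F_\mu u_i\in\mathcal V$,
\begin{equation}\label{e:rows}
\sum_jp_{ij}=\int_M|F|^2|u_i|^2dv,\qquad
\sum_ja_jp_{ij}=\sum_\mu q(F_\mu u_i,F_\mu u_i).
\end{equation}
For a smooth CR function $u$, \eqref{e:LLS} and the last expression in \eqref{e:q} give
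\begin{multline*}
\sum_\mu q(F_\mu u,F_\mu u)+q(\Psi u,u)+q(u,\Psi u)\\
=\int_M\rho\,(-iTu+nru)\bar u\,dv+\int_M(\xi\rho)|u|^2dv=\|u\|^2 .
\end{multline*}
The equality of the outer terms extends to $\mathcal V$ by continuity. For $u=u_i$
the two terms containing $\Psi$ add up to
$a_i\int 2\Re\Psi\,|u_i|^2dv=-a_i\int|F|^2|u_i|^2dv$. By \eqref{e:rows},
\begin{equation}\label{e:sumrule}
\sum_j(a_j-a_i)\,p_{ij}=1 .
\end{equation}

Next, $\sum_jp_{ji}=\sum_\mu\|S(u_i\bar F_\mu)\|^2$, and therefore
\[
c_i:=\sum_j(p_{ij}-p_{ji})=\sum_\mu\|(I-S)(u_i\bar F_\mu)\|^2 .
\]
By \eqref{e:norms} and the Cauchy--Schwarz inequality,
\[
n=\sum_\mu\langle\Box_b(u_i\bar F_\mu),(I-S)(u_i\bar F_\mu)\rangle
\le(na_ic_i)^{1/2},
\]
so $c_i\ge n/a_i$. Let $t_i=\max(a_{m+1}-a_i,0)$. Then $t_i-t_j\le a_j-a_i$ if
$i\le m$, and $t_i-t_j\le0$ if $i>m$. Hence \eqref{e:sumrule} gives
\[
n\sum_{i\le m}\frac{a_{m+1}-a_i}{a_i}\le\sum_it_ic_i
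=\sum_{i,j}(t_i-t_j)\,p_{ij}\le m .
\]
The rearrangement is legitimate because only finitely many $t_i$ are nonzero and all
rows and columns of $(p_{ij})$ are summable. This proves \eqref{e:yang}.

Put $s_m=\sum_{i\le m}1/a_i$ and $\epsilon=n/(n+1)$. By \eqref{e:yang},
\[
s_{m+1}\ge(1+\epsilon/m)\,s_m\ge(1+1/m)^\epsilon s_m .
\]
Thus $s_m\ge m^\epsilon/a_1\ge m^\epsilon/(n\bar r)$. Inserting this in \eqref{e:yang}
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
(i) Extend $F$ to $\overline D$ and let $\omega=i\sum_\mu dF_\mu\wedge d\bar F_\mu$,
so that $\omega|_M=d\theta$. For $g$ holomorphic near $\overline D$ we have
$dg\wedge(d\theta)^n=(Tg)\,dv$ on $M$. By \eqref{e:LLS} and Stokes' theorem,
\begin{equation}\label{e:stokes}
\|\db\bar g\|^2=n\int_M\bar g\,\xi g\,dv=-in\int_M\bar g\,dg\wedge\omega^n
=n\int_Di\,dg\wedge d\bar g\wedge\omega^n .
\end{equation}
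Summing over $g=F_\mu$ and using \eqref{e:norms} with $u=1$, we find
$v(M)=\int_D\omega^{n+1}$.

Let $g=\sum b_\mu F_\mu$ with $|b|=1$, and let $\eta=i\,dg\wedge d\bar g$. Then
$\omega-\eta\ge0$ and $\eta^2=0$, so
\[
\omega^{n+1}-(n+1)\,\eta\wedge\omega^n=(\omega-\eta)^{n+1}\ge0 .
\]
Hence $\|\db\bar g\|^2\le w:=n\,v(M)/(n+1)$. Given $i$, we can choose $b$ so that
$|\langle\bar g,e_i\rangle|^2=\sum_\mu|\langle\bar F_\mu,e_i\rangle|^2$. So the
weights of the family $\{\bar F_\mu\}$ satisfy $w_i\le\|\db\bar g\|^2\le w$. By
\eqref{e:norms},
\[
\sum_\mu\|\db\bar F_\mu\|^2=(n+1)w,\qquad
\sum_\mu\|\Box_b\bar F_\mu\|^2=n^2\bar r\,v(M).
\]
Lemma~\ref{lem:weights} now gives \eqref{e:sum}.

(ii) Consider the family $\{u_j\bar F_\mu: j\le m,\ \mu\le N\}$. Fix $i$ and let
$W=\sum_\alpha(e_i)_{\ab}Z_\alpha F$. Then
$\lambda_i\langle u_j\bar F_\mu,e_i\rangle
=\langle\db(u_j\bar F_\mu),\db e_i\rangle=\langle u_j,W_\mu\rangle$. By Bessel's
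inequality and \eqref{e:frame},
\[
w_i=\frac1{\lambda_i}\sum_{j,\mu}|\langle u_j,W_\mu\rangle|^2
\le\frac{\|W\|^2}{\lambda_i}=\frac{\|\db e_i\|^2}{\lambda_i}=1 .
\]
Lemma~\ref{lem:weights} and \eqref{e:norms} give
$\lambda_1+\dots+\lambda_{nm}\le n(a_1+\dots+a_m)\le nm\,a_m$.

Take $m=\lceil k/n\rceil$. The mean of $\lambda_1,\dots,\lambda_k$ is nondecreasing in
$k$, so it is at most $a_m$. If $m=1$, then \eqref{e:weyl} follows from
$a_1\le n\bar r$. If $m\ge2$, it follows from Proposition~\ref{prop:yang}, since
$m-1<k/n$. The bound for $\lambda_k$ follows from
$k\lambda_k\le\lambda_1+\dots+\lambda_{2k}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:depth}}\label{s:depth}

We take $u$ in Lemma~\ref{lem:test} to be a Szeg\H{o} kernel. Testing on reproducing
kernels is a classical device for Hankel operators; see \cite{Bon}.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Since $\rho<\nu$ just inside $M$, the minimum of $\rho$ is attained at some $p\in D$.
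Replacing $F$ by $F-F(p)$ and changing $\Psi$ so as to keep $\rho$, we may assume
that $F(p)=0$. Applying $S$ to the Poisson kernel at $p$, taken with respect to $dv$,
we obtain a smooth CR function $K$ with $\langle g,K\rangle=g(p)$ for all smooth CR
functions $g$. Let $u=K/\|K\|$. For all such $g$,
\[
\int_Mg|u|^2dv=g(p),\qquad \langle g,u\bar F_\mu\rangle=\langle gF_\mu,u\rangle=0 .
\]
Thus $u\bar F_\mu\perp\Hh$, and
\begin{equation}\label{e:variance}
\sum_\mu\|u\bar F_\mu\|^2=\int_M(\nu-2\Re\Psi)|u|^2dv=\nu-2\Re\Psi(p)=\delta .
\end{equation}
Since $\sum_\mu\|\db(u\bar F_\mu)\|^2=n$, we obtain $\lambda_1\delta\le n$.

Equality clearly holds on the sphere of radius $\sqrt\delta$. Conversely, suppose that
$\lambda_1=n/\delta$. Then $\Box_b(u\bar F)=\lambda_1u\bar F$, which by \eqref{e:box}
reads
\begin{equation}\label{e:eigen}
\bar uF=\delta\bar u\,\xi F-\frac\delta n\sum_\alpha\overline{u_\alpha}\,Z_\alpha F .
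\end{equation}
The set $\{u\ne0\}$ is dense in $M$, and $dF$ is injective on $T^{1,0}\CC^{n+1}$ along
$M$. So there is a unique smooth field $Y=\sum Y^j\partial_j$ along $M$ with $YF=F$,
and it satisfies $Y\rho=\delta$. Applying $\bar Z_\alpha$ to $YF=F$ shows that the
$Y^j$ are CR. Hence $Y$ extends holomorphically to $D$, and $YF=F$ there. On $M$ we
have $\delta=Y\rho=|F|^2+Y\Psi$. The holomorphic function $Y\Psi$ is therefore real on
$M$, and so it is constant. Thus $|F|^2$ is constant on $M$, and by
\eqref{e:variance} it equals $\delta$. In particular, $(Z_\alpha F,F)=0$.

We claim that $dF(p)$ is injective. Suppose that it annihilates a $(1,0)$-vector
$\zeta\ne0$. Using a derivative of the Poisson kernel, we obtain a smooth CR function
$K'\neq0$ with $\langle g,K'\rangle=(\zeta g)(p)$. Then $K'\bar F_\mu\perp\Hh$, and the
Rayleigh quotient of $K'\bar F$ is $n/\delta$. So \eqref{e:eigen} holds with $K'$ in
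place of $u$. Taking the product with $Z_\alpha F$ gives $K'_\alpha=0$, so $K'$ is
constant. This contradicts $\langle1,K'\rangle=0$ and proves the claim.

It now follows from $YF=F$ that $Y(p)=0$ and that the linear part of $Y$ at $p$ is the
Euler field. Let $E$ be the image of $dF(p)$, and let $\ell$ be a linear form on
$\CC^N$ that vanishes on $E$. The function $g=\ell\circ F$ vanishes to second order at
$p$ and satisfies $Yg=g$. Comparing the terms of lowest order shows that $g\equiv0$.
Therefore $F$ immerses $M$ into the sphere of radius $\sqrt\delta$ in
$E\cong\CC^{n+1}$. This immersion is a covering, hence a CR diffeomorphism. By
\eqref{e:frame} it preserves the Levi forms, hence also the contact forms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Here $\delta=\nu$. For a $(1,0)$-vector $\zeta$ we have
$|\zeta\rho|=|(\zeta F,F)|\le|\zeta F||F|$, so $|\partial\rho|^2_\rho\le\nu$ on $M$.
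Thus $\lambda_1\le n/\nu\le n\min r\le n\bar r$. If $\lambda_1=n\bar r$, then equality
holds in \eqref{e:depth}.
\end{proof}

\begin{remark}
(a) The gain over $n\bar r$ can be arbitrarily large. For
$\rho=|z|^2+m^{-3/2}|z|^{2m}$ on the unit sphere, both $\lambda_1=n/(1+m^{-1/2})$ and
$n/\delta$ tend to $n$ as $m\to\infty$, whereas
$r=(1+m^{1/2})/(1+m^{-1/2})^2\to\infty$.

(b) If $\rho=\log(1+|z|^2)+2\Re\Psi$, then $e^{\rho-\nu}$ is a sum of squared moduli
of holomorphic functions and induces the same $\theta$. Hence
$\lambda_1\le n/(1-e^{-\delta})$, where $\delta=\nu-\min\rho$. This is an equality on
the spheres of \cite[Example~4.3]{LLS}, where the bound $n\max r$ fails.
\end{remark}

\begin{example}\label{ex:quadric}
Let $n\ge2$, $a>b>0$ and $a^2+b^2=1$. Let $F$ be the inclusion into $\CC^{n+2}$ of the
quadric $\sum_\mu z_\mu^2=a^2-b^2$. On the quadric let $\rho=|F|^2$ and
$M=\{\rho=1\}$. We show that $r$ is constant and that $\lambda_1\ge nr$.

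Denote the columns of a matrix in $SO(n+2)$ by $x,y,v_1,\dots,v_n$. The map $F=ax+iby$
identifies $M$ with $SO(n+2)/SO(n)$, and $dv$ with a multiple of the invariant
measure. For two columns $s,s'$ let $L(s,s')$ be the left-invariant field that sends
$s$ to $s'$, $s'$ to $-s$ and the other columns to $0$. Put
\[
X_\alpha=L(x,v_\alpha),\quad Y_\alpha=L(y,v_\alpha),\quad
E_{\alpha\beta}=L(v_\alpha,v_\beta),\quad E_{\alpha\alpha}=0,\quad
Z_\alpha=\frac{X_\alpha}{2a}-\frac{iY_\alpha}{2b}.
\]
Then $\bar Z_\alpha F=0$ and $Z_\alpha F=v_\alpha$, so the $Z_\alpha$ project to
orthonormal frames of $T^{1,0}M$. Moreover $\xi F=x/(2a)+iy/(2b)$, so
$r=\frac14(a^{-2}+b^{-2})$. We have
$[X_\alpha,X_\beta]=[Y_\alpha,Y_\beta]=E_{\alpha\beta}$ and
$[X_\alpha,Y_\beta]=\delta_{\alpha\beta}L(x,y)$. Hence $[\bar Z_\alpha,\bar Z_\beta]$
is a multiple of $E_{\alpha\beta}$, and
$[Z_\alpha,\bar Z_\beta]=rE_{\alpha\beta}+\delta_{\alpha\beta}Q$, where
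$Q=\frac i{2ab}L(x,y)$ is symmetric. Integration by parts on the group gives
\begin{equation}\label{e:parts}
\langle Z_\alpha g,Z_\beta h\rangle=\langle\bar Z_\beta g,\bar Z_\alpha h\rangle
+\langle(rE_{\alpha\beta}+\delta_{\alpha\beta}Q)g,h\rangle .
\end{equation}

Lift $f\in C^\infty(M)$ to the group and put $V_\alpha=\bar Z_\alpha f$. Then
$\Box_bf=-\sum Z_\alpha V_\alpha$ and $\bar Z_\beta V_\alpha=\bar Z_\alpha V_\beta$.
For $\alpha\ne\beta$ we have
$E_{\alpha\beta}V_\alpha=[E_{\alpha\beta},\bar Z_\alpha]f=V_\beta$. Set
\[
A=\sum_{\alpha,\beta}\|\bar Z_\beta V_\alpha\|^2,\qquad
B=\sum_\alpha\langle QV_\alpha,V_\alpha\rangle,\qquad C=(n-1)r\|\db f\|^2 .
\]
Three applications of \eqref{e:parts} yield
\begin{align*}
\|\Box_bf\|^2&=A+B+C,\\
\sum_{\alpha,\beta}\|Z_\alpha V_\beta\|^2&=A+nB,\\
\sum_{\alpha,\beta}\langle Z_\alpha V_\beta,Z_\beta V_\alpha\rangle
&=\Bigl\|\sum_\alpha\bar Z_\alpha V_\alpha\Bigr\|^2+B-C\le nA+B-C .
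\end{align*}
Adding the last two lines and using the first, we obtain
\[
\frac2n\|\Box_bf\|^2\le\frac12\sum_{\alpha,\beta}\|Z_\alpha V_\beta+Z_\beta V_\alpha\|^2
\le(n+1)\|\Box_bf\|^2-(n+2)C .
\]
Since $n+1-2/n=(n+2)(n-1)/n$, this says that $\|\Box_bf\|^2\ge nr\|\db f\|^2$. So
$\lambda_1\ge nr$.

Now let $n=2$, so that $M$ is diffeomorphic to $\Sph^2\times\Sph^3$. Ahern and Rudin
\cite{AR} gave a totally real polynomial embedding of $\Sph^3$ in $\CC^3$. Its
complexification maps a neighborhood of $\Sph^3$ in $\{\sum z_\mu^2=1\}$
biholomorphically onto an open subset of $\CC^3$. For small $b$, this neighborhood
contains $(a^2-b^2)^{-1/2}\{\rho\le1\}$. We may then regard $M$ as a hypersurface in
$\CC^3$ and $F$ as a holomorphic embedding of a neighborhood of $\overline D$. By
Theorem~\ref{thm:sum}, $\lambda_1=\lambda_2=\lambda_3=n\bar r$, although $M$ is not a
sphere.
\end{example}

\section{Proof of Theorem~\ref{thm:degree}}\label{s:degree}

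Let $x\cdot y$ be the complex bilinear product on $\CC^{2n+2}$. Let $c$ be the complex
linear Clifford multiplication on the spinor space $\Sigma=\Sigma^+\oplus\Sigma^-$,
normalized by
\[
c(x)c(y)+c(y)c(x)=2\,x\cdot y,\qquad c(x)^*=c(\bar x).
\]

\begin{lemma}\label{lem:index}
If $\deg\phi\ne0$, there is a smooth CR map $u\colon M\to\Sigma$, not identically zero,
such that all components of $c(\phi)u$ are orthogonal to $\Hh$.
\end{lemma}

\begin{proof}
We use Boutet de Monvel's theorem \cite{BdM}. For a smooth invertible matrix function
$\sigma$ on $M$, the Toeplitz operator $T_\sigma=S\sigma$ on vector-valued CR
functions is Fredholm, its kernel consists of smooth functions, and its index is
$\pm\langle\operatorname{ch}(\sigma)\operatorname{Td},[M]\rangle$. Here
$\operatorname{Td}$ is a Todd class, whose term of degree zero is $1$.

The map $x\mapsto c(x)|_{\Sigma^+}\colon\Sigma^+\to\Sigma^-$ generates
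$K^1(\Sph^{2n+1})$ \cite{ABS}, so its Chern character is a generator of the top
cohomology. For $\sigma=c(\phi)|_{\Sigma^+}$ the index is therefore $\pm\deg\phi$.
Hence $T_\sigma$ or $T_\sigma^*=T_{\sigma^*}$ has a nonzero kernel. Since
$\sigma^*=c(\phi)|_{\Sigma^-}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $u$ be as in Lemma~\ref{lem:index} and put $f=c(\phi)u$. Then $|f|=|u|$, and the
Clifford relation gives
\begin{equation}\label{e:cliff}
|\db f|^2=\sum_\alpha|c(\phi_{\ab})u|^2=e(\phi)|u|^2-\sum_\alpha|c(\phi_\alpha)u|^2 .
\end{equation}
Since $\lambda_1\|f\|^2\le\|\db f\|^2$, this proves \eqref{e:degree}. If $\phi$ is a CR
diffeomorphism with $\phi^*\theta_0=t\theta$ for a constant $t$, then
$e(\phi)=nt=\lambda_1$.

Conversely, suppose that equality holds, and write $\lambda_1=2n\tau$. The set
$\Omega=\{u\ne0\}$ is dense. By \eqref{e:cliff}, $e(\phi)=2n\tau$ and
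$c(\phi_\alpha)u=0$ on $M$. Since $u$ is CR, also $c(\phi_{\alpha\bb})u=0$.

\emph{Step 1: $\phi$ is a diffeomorphism.} At a point of $\Omega$ let
$\mathcal N=\{x\in\CC^{2n+2}:c(x)u=0\}$. This space is isotropic, so
$\mathcal N\cap\overline{\mathcal N}=0$ and $\dim\mathcal N\le n+1$. We have
$\phi_{\alpha\bb}\in\mathcal N$ and, since $\phi$ is real,
$\phi_{\bb\alpha}\in\overline{\mathcal N}$. Put
$V=-\frac1n\sum_\alpha\phi_{\alpha\ab}$. The last identity in \eqref{e:comm} then forces
\[
\phi_{\alpha\bb}=-\delta_{\alpha\beta}V,\qquad T\phi=i(V-\bar V).
\]
Differentiating $\phi\cdot\phi_\alpha=0$ gives
$\phi_\alpha\cdot\phi_{\bb}=\delta_{\alpha\beta}V\cdot\phi$. Taking the trace, we find
\[
V\cdot\phi=\tau,\qquad\phi_\alpha\cdot\phi_{\bb}=\tau\delta_{\alpha\beta}.
\]
By continuity these identities hold on $M$. So $\phi_1,\dots,\phi_n,V$ are linearly
independent everywhere, and their span extends $\mathcal N$ to a smooth bundle of
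maximal isotropic subspaces over $M$. Differentiating $c(x)u=0$ for a section $x$ shows
that $\mathcal N$ is preserved by each $\bar Z_\beta$. The vectors
$\phi_\alpha,\phi_{\ab},T\phi$ are linearly independent, so $\phi$ is a covering of the
sphere and hence a diffeomorphism.

\emph{Step 2: the $\mathcal N$-component of $\phi$ is CR.} Write $\phi=w+\bar w$ with
$w\in\mathcal N$. Then $w\cdot\phi=w\cdot\bar w=\frac12$ and $w\cdot\phi_{\ab}=0$, so
$w,\phi_1,\dots,\phi_n$ is an orthogonal basis of $\mathcal N$. We have
$w_{\bb}\in\mathcal N$ and $w_{\bb}\cdot\bar w=w_{\bb}\cdot\phi=-w\cdot\phi_{\bb}=0$.
Therefore $w_{\bb}=\sum_\gamma s_{\beta\gamma}\phi_\gamma$, where
\[
\tau s_{\beta\gamma}=w_{\bb}\cdot\phi_{\gb}=-w\cdot\phi_{\gb\bb}
\]
is symmetric in $\beta$ and $\gamma$. By Step 1 we may regard $U=i(w-\bar w)$ as a unit
vector field on the round sphere. The vectors $\phi_\alpha,\phi_{\ab}$ span the
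complexification of its orthogonal complement, and
\[
U_{\bb}=-i\phi_{\bb}+2i\sum_\gamma s_{\beta\gamma}\phi_\gamma,\qquad
U_\beta=i\phi_\beta-2i\sum_\gamma\overline{s_{\beta\gamma}}\,\phi_{\gb}.
\]
Let $\nabla$ be the Levi-Civita connection of the sphere. The endomorphism $\nabla U$
takes values in $U^\perp$, so these formulas give $\operatorname{div}U=0$ and
$\trace\bigl((\nabla U)^2\bigr)=-2n+8|s|^2$. Integrate over the sphere the classical
identity
\[
\operatorname{div}\bigl(\nabla_UU-(\operatorname{div}U)U\bigr)
=\operatorname{Ric}(U,U)+\trace\bigl((\nabla U)^2\bigr)-(\operatorname{div}U)^2 .
\]
As $\operatorname{Ric}(U,U)=2n$, we obtain $s=0$. Thus $w$ is CR and
$w_\beta=\phi_\beta$.

\emph{Step 3: $\mathcal N$ is constant.} We have
$\phi_{\alpha\beta}\cdot w=-\phi_\alpha\cdot w_\beta=0$. The tensor
$\phi_{\alpha\beta}\cdot\phi_\gamma$ is symmetric in $\alpha,\beta$ and skew-symmetric
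in $\alpha,\gamma$, so it vanishes. Since $\mathcal N$ is maximal isotropic,
$\phi_{\alpha\beta}\in\mathcal N$. Thus $\mathcal N$ is preserved by the $Z_\beta$, by
the $\bar Z_\beta$, and hence by their brackets. So it is a constant subspace.

The projection onto $\mathcal N$, multiplied by $\sqrt2$, is a linear isometry from
$\RR^{2n+2}$ onto $\mathcal N\cong\CC^{n+1}$. It turns $\phi$ into the CR
diffeomorphism $\sqrt2\,w$. Comparing Levi forms gives
$(\sqrt2\,w)^*\theta_0=2\tau\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CH}]
The manifold $X$ is Stein \cite{GW}. Let $p$ be the center of the ball and let
$\phi=\exp_p^{-1}/|\exp_p^{-1}|$. Its restriction to $M$ has degree one. By Rauch's
theorem, $|d\phi(x)|\le\kappa|x|/\sinh(\kappa R)$ for tangent vectors $x$ along $M$.
Write $Z_\alpha=\frac12(x_\alpha-iJx_\alpha)$. The hypothesis on $\theta$ gives
$|x_\alpha|\le1$, so
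\[
e(\phi)=\frac12\sum_\alpha\bigl(|d\phi(x_\alpha)|^2+|d\phi(Jx_\alpha)|^2\bigr)
\le\frac{n\kappa^2}{\sinh^2(\kappa R)} .
\]
Now apply Theorem~\ref{thm:degree}.
\end{proof}

The dependence of the eigenvalues on $\theta$ is studied in \cite{AS}. The following
example shows that $\lambda_1v(M)^{1/(n+1)}$ is unbounded on the contact forms of the
CR sphere. Since $\int_Me(\phi)^{n+1}dv$ does not depend on $\theta$, it also shows
that the maximum in \eqref{e:degree} cannot be replaced by any multiple of the
$L^{n+1}$-mean.

\begin{example}\label{ex:hersch}
Let all norms, and $S$, refer to $(\Sph^{2n+1},\theta_0)$. By Ryll and Wojtaszczyk
\cite{RW}, there are homogeneous holomorphic polynomials $P_m$ of degree $m$ with
$|P_m|\le1$ on the sphere and $\|P_m\|\ge c_n>0$. Fix $t>0$, and put $h_m=e^{tP_m}$ and
$\theta_m=|h_m|^2\theta_0$ for $m\ge1$. Homogeneous polynomials of different degrees
are orthogonal, so the volume of $\theta_m$ is
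\[
\|h_m^{n+1}\|^2\ge(n+1)^2t^2c_n^2 .
\]
Substituting $g=h_m^nf$ in the Rayleigh quotient of $f$ for $\theta_m$, we find
\[
\lambda_1(\theta_m)^{-1}=\sup_{g\in\mathcal K}\|(I-S)(h_mg)\|^2,\qquad
\mathcal K=\{g\perp\Hh:\|\db g\|\le1\}.
\]
The set $\mathcal K$ is compact in $L^2$. The operators $A_mg=(I-S)((h_m-1)g)$ have
norm at most $e^t+1$. For smooth $g$, the functions $A_mg$ lie in a fixed multiple of
$\mathcal K$, because $\db A_mg=(h_m-1)\db g$. They tend weakly to zero, because
$h_m-1$ is bounded and its Taylor series starts in degree $m$. Hence they tend to zero
in norm. It follows that $A_m\to0$ strongly, and so uniformly on $\mathcal K$.
Therefore $\lambda_1(\theta_m)\to n$ as $m\to\infty$. Since $t$ is arbitrary,
$\lambda_1v(M)^{1/(n+1)}$ is unbounded.
\end{example}

\section{The real ellipsoids: Proof of Proposition~\ref{prop:ell}}\label{s:ell}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
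Let $\omega=i\partial\bar\partial\rho$ and $\chi=\nu-\rho$. Integrals over $D$ are taken
with respect to $\omega^{n+1}$. By homogeneity, $\int_D\chi=\nu\,v(M)/(n+2)$. For $G$
smooth on $\overline D$, Green's formula reads
\begin{equation}\label{e:green}
\int_MG\,dv=\int_D\Bigl(G+\frac{\chi}{n+1}\sum_jG_{j\bar j}\Bigr).
\end{equation}
Choose a unit vector $b\in\CC^{n+1}$ such that $f=\sum b_j\rho_j$ is orthogonal to
$e_1,\dots,e_n$, and let $h$ be the holomorphic extension of $Sf$. The function
$f-\sum b_j\bar z^j$ is holomorphic. Hence $\|\db f\|^2=n\,v(M)/(n+1)$ by
\eqref{e:stokes}, and $G=|f-h|^2$ satisfies $\sum_jG_{j\bar j}\ge1$. Integration by
parts gives $\int_D\rho_j\bar h=0$ and
$\int_D\rho_j\rho_{\bar k}=\delta_{jk}\int_D\chi$. By \eqref{e:green},
\[
\|f-Sf\|^2\ge\int_D|h|^2+\frac{n+2}{n+1}\int_D\chi=\int_D|h|^2+\frac{\nu\,v(M)}{n+1}.
\]
Since $\lambda_{n+1}\|f-Sf\|^2\le\|\db f\|^2$, we obtain $\lambda_{n+1}\le n/\nu$.

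Equality holds for $\rho=|z|^2$. Conversely, if equality holds, then $h=0$ and
$\Box_bf=(n/\nu)f$. On the other hand, $\Box_bf=nrf$ by \eqref{e:LLS}. The zero set of
the nonzero real-linear function $f$ is nowhere dense in $M$, so
$|\partial\rho|^2_\rho=\nu$ on $M$. In real principal axes, $\rho=\sum t_ix_i^2$ and
$|\partial\rho|_\rho^2=\sum t_i^2x_i^2$. Evaluating at the points where the axes meet
$M$ gives $t_i=1$ for all $i$.
\end{proof}

\end{document}
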